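# A reflection formula for Witten zeta functions and the Kurokawa–Ochiai conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurokawa and Ochiai conjectured that the Witten zeta function of an infinite compact group, and its twists by group elements, vanish at $s=-2$. We prove this for every compact Lie group for which the zeta function is defined, and we disprove it for compact groups in general. We also prove Au's conjecture on the exact order of the trivial zeros at every negative even integer, and at all but finitely many negative odd integers. The main tool is a reflection formula that extends Riemann's functional equation to all root systems.

## 1. Introduction

For a compact group $G$ and $g\in G$, put

$$\zeta_G(s,g)=\sum_{\chi\in\operatorname{Irr}G}\frac{\chi(g)}{\chi(1)}\,\chi(1)^{-s},\qquad \zeta_G(s)=\zeta_G(s,1).$$

If $G$ is a connected, simply connected Lie group with root system $\Phi$, we write $\zeta_\Phi=\zeta_G$. Thus $\zeta_{A_1}$ is Riemann's zeta function. Kurokawa and Ochiai [KO] conjectured that, after analytic continuation, $\zeta_G(-2)=0$ and more generally $\zeta_G(-2,g)=0$ whenever $G$ is infinite.

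### Previous results

Kurokawa and Ochiai proved the conjecture for $SU(2)$ and all $g$. For $g=1$ they also treated $SU(3)$ and some $p$-adic groups. González-Sánchez, Jaikin-Zapirain and Klopsch [GJK] proved $\zeta_G(-2)=0$ for infinite FAb compact $p$-adic Lie groups with rational zeta function.

The strongest result for real Lie groups is due to Au, who reports that Onodera independently obtained a similar statement. Let $\Phi$ be irreducible of rank $r$, and let $o_\Phi$ be the number of odd degrees of its Weyl group. This number is $\lfloor r/2\rfloor$ for $A_r$, $1$ for $D_r$ with $r$ odd, $2$ for $E_6$, and $0$ otherwise. Au [Au1] proved that for positive integers $m$,

$$\operatorname{ord}_{s=-m}\zeta_\Phi\ \ge\ \begin{cases} r,& m\text{ even},\\ o_\Phi,& m\text{ odd}.\end{cases}\tag{1}$$

He conjectured there that equality always holds. For $A_2$, Onodera [On] had found an explicit formula for the leading coefficient at even $m$. I know of no earlier upper bound in general rank.

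Recently Au and Onodera [AO] studied the untwisted lattice sums of rational hyperplane arrangements at non-positive integers, and evaluated $\zeta_\Phi(0)$ and $\zeta_\Phi'(0)$. They leave aside the translated sums needed for groups that are not simply connected.

### New results

If the identity component of a compact Lie group is not semisimple, the group has infinitely many characters of bounded degree, and $\zeta_G(s)$ diverges everywhere. The first theorem covers all other infinite compact Lie groups, connected or not.

**Theorem 1.** *Let $G$ be an infinite compact Lie group with semisimple identity component, and let $g\in G$. Then $\zeta_G(s,g)$ extends meromorphically to $\mathbb C$, and $\zeta_G(-2,g)=0$.*

**Theorem 2.** *There is an infinite profinite group $G$ such that $\zeta_G(s)$ converges in a half-plane, extends meromorphically to $\mathbb C$, and is finite and nonzero at $s=-2$.*

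**Theorem 3.** *Let $\Phi$ be an irreducible root system of rank $r$.*

*(a) At every negative even integer, $\zeta_\Phi$ vanishes to order exactly $r$.*

*(b) For all sufficiently large odd $m$, $\operatorname{ord}_{s=-m}\zeta_\Phi=o_\Phi$. If $r\le2$, this holds for all odd $m\ge1$.*

Theorem 3 falls short of Au's full conjecture in one respect. For each $\Phi$ of rank at least three, finitely many odd $m$ remain undecided, and I give no explicit bound for them.

### The method

Our first step resembles Mkrtchyan and Veselov's computation of the volume of a compact Lie group [MV]. They apply Euler's reflection formula separately to each factor of a product over positive roots. Malmsten's integral then gives a single integral against $1/(e^x-1)$, inside which the sum over roots can be evaluated.

We treat Weyl's dimension product factor by factor, with Hurwitz's formula. The result, Theorem 4, is an integral over a Weyl chamber against an explicit kernel. At negative even integers the leading term of this kernel is at least $\prod_i(e^{2\pi y_i}-1)^{-1}$, which rules out cancellation. Vogel's parameters, used in [MV], play no role here.

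## 2. The reflection formula and its coefficients

Let $\Phi$ be a reduced root system of rank $r\ge1$, possibly reducible, with Weyl group $W$. Use the fundamental weights to identify the weight lattice with $\mathbb Z^r\subset V=\mathbb R^r$. Let $A\subset V^*=\mathbb R^r$ be the set of positive coroots. The simple coroots are then the coordinate functions.

Put $N=|A|$, $\Delta=\prod_{\alpha\in A}\alpha$, $\rho=(1,\dots,1)$ and $\mathbb N=\{1,2,\dots\}$. Weyl's dimension formula gives

$$\zeta_\Phi(s)=\Delta(\rho)^s\,\xi(s),\qquad \xi(s)=\sum_{x\in\mathbb N^r}\Delta(x)^{-s}.$$

For an open Weyl chamber $C$, let $\alpha^C$ be whichever of $\pm\alpha$ is positive on $C$. For $S\subset A$, put

$$\operatorname{pos}_C(S)=\Big\{\sum_{\alpha\in S}a_\alpha\alpha^C:\ \text{all }a_\alpha>0\Big\},\qquad \operatorname{pos}_C(\varnothing)=\{0\}.$$

Let $C^\vee=\{\beta\in V^*:\beta>0\text{ on }\overline C\setminus\{0\}\}$.

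A *flat* is a subspace $X\subset V^*$ spanned by a subset of $A$. With $t$ an indeterminate, set

$$N_X=|A\cap X|,\qquad u_X=(-1)^{r-\dim X}\,t^{N-N_X}.$$

For flats $X\subset Y$ and $\beta\in V^*$, define

$$P_C(X,Y;\beta)=\sum_S(1-t)^{|S|}\,t^{N_Y-N_X-|S|}.$$

The sum runs over all $S\subset A\cap(Y\setminus X)$ with $X+\operatorname{span}S=Y$ and $\beta\in X+\operatorname{pos}_C(S)$. Finally, summing over chains of flats with $l\ge0$, define

$$c_C(\beta;t)=\sum_{X_0\subsetneq\dots\subsetneq X_l=V^*}P_C(0,X_0;\beta)\prod_{j=1}^l\frac{u_{X_{j-1}}}{1-u_{X_{j-1}}}\,P_C(X_{j-1},X_j;\beta).\tag{2}$$

Only chains with $\beta\in X_0$ contribute. The $c_C(\beta;t)$ lie in $\mathbb Q(t)$ and satisfy $c_{wC}(w\beta;t)=c_C(\beta;t)$ for $w\in W$. As $\beta$ varies, only finitely many distinct rational functions occur.

Write $e(z)=e^{2\pi iz}$ and $\kappa(s)=e^{\pi i(r-Ns)/2}$.

**Theorem 4 (reflection formula).** *Let $\gamma\in V^*$, let $p=\prod_{\alpha\in A}\alpha^{k_\alpha}$ with $k_\alpha\in\mathbb Z$, and put $k=\min k_\alpha$. The series*

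$$Z(s)=\sum_{x\in\mathbb Z^r,\ \Delta(x)\ne0}e(\gamma(x))\,p(x)\,|\Delta(x)|^{-s}$$

*extends meromorphically to $\mathbb C$. For $\operatorname{Re}s<k$,*

$$Z(s)=\kappa(s)\sum_C\ \sum_{\beta\in(\gamma+\mathbb Z^r)\cap C^\vee}c_C(\beta;e^{\pi is})\,I_C(\beta;s),\tag{3}$$

*where*

$$I_C(\beta;s)=\int_Cp(iy)\,|\Delta(y)|^{-s}e^{-2\pi\beta(y)}\,dy .$$

We first check convergence. Take the simple coroots of $C$ as coordinates $y_i$. For some $\delta>0$,

$$\sum_\beta e^{-2\pi\beta(y)}\le\prod_i\frac{e^{-\delta y_i}}{1-e^{-2\pi y_i}}.$$

For $\operatorname{Re}s<k$, the function $|p|\,|\Delta|^{-\operatorname{Re}s}$ is a product of positive powers of all the $\alpha^C$, and these include the $y_i$. So $\sum_\beta|I_C(\beta;s)|$ converges locally uniformly there. The right side of (3) is therefore a finite sum of holomorphic functions multiplied by rational functions of $e^{\pi is}$.

**Lemma 5.** *If $\beta\notin C^\vee$, then $c_C(\beta;t)=0$. If $\beta\in C^\vee$, then*

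$$\hat c_C(\beta):=\lim_{t\to1}\frac{c_C(\beta;t)}{(1-t)^r}$$

*exists, is finite, and is at least $1$.*

*Proof.* Expand (2) into terms indexed by a chain and sets $S_0,\dots,S_l$. In each term, $\beta\in\operatorname{pos}_C(S_0)$, and $\operatorname{pos}_C(S_j)$ meets $X_{j-1}$ for $j\ge1$.

Suppose a term exists, and let $x\in\overline C$ satisfy $\beta(x)\le0$. All $\alpha^C(x)$ are nonnegative, so $x$ annihilates $S_0$, hence $X_0$. Inductively it annihilates each $S_j$ and $X_j$. Thus $x=0$, which shows that $\beta\in C^\vee$.

We have $|S_0|\ge\dim X_0$. For $j\ge1$, the set $S_j$ spans $X_j/X_{j-1}$ and is linearly dependent there, so

$$|S_j|\ge\dim X_j-\dim X_{j-1}+1.$$

For a proper flat $X$, the limit of $(1-t)u_X/(1-u_X)$ as $t\to1$ is $1/(N-N_X)$ if $r-\dim X$ is even, and $0$ otherwise. Hence every term, divided by $(1-t)^r$, has a finite nonnegative limit. If $\beta\in C^\vee$, the term with $l=0$ and $S_0$ given by the walls of $C$ contributes $1$. ∎

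Let $d(C,D)$ be the number of $\alpha\in A$ with opposite signs on the chambers $C$ and $D$. Define a function on chambers by $v_D(C)=t^{d(C,D)}$. These are the columns of Varchenko's matrix [Va], which is the identity at $t=0$. So the $v_D$ form a basis of the $\mathbb C(t)$-valued functions on chambers. Put

$$U_\beta=\operatorname{span}_{\mathbb C(t)}\{v_D:\beta\notin D^\vee\}.$$

**Lemma 6.** *The function $C\mapsto1-c_C(\beta;t)$ belongs to $U_\beta$.*

*Proof.* For $x\in V$, let $n_C(x)=\#\{\alpha\in A:\alpha^C(x)<0\}$.

*Step 1.* Let $x\ne0$ and $\beta(x)\le0$. Suppose that $\varphi(C)$ depends only on the signs on $C$ of the coroots vanishing at $x$. We claim that $C\mapsto t^{n_C(x)}\varphi(C)$ lies in $U_\beta$.

Let $C_x$ be the chamber containing $x+\varepsilon y$, for $y\in C$ and small $\varepsilon>0$. Then $x\in\overline{C_x}$ and $\varphi(C)=\varphi(C_x)$. If $x\in\overline D$, then $\beta\notin D^\vee$ and

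$$v_D(C)=t^{n_C(x)}\,t^{d(C_x,D)}.$$

The matrix $(t^{d(D',D)})$, indexed by the chambers whose closures contain $x$, is invertible because it is the identity at $t=0$. The claim follows.

*Step 2.* Fix a flat $X$. Partition $X^\perp\cap\{\beta\le0\}$ into relatively open cones $Q$ according to the signs of $\beta$ and of all $\alpha\in A$. One of these cones is $\{0\}$. For $S\subset A\setminus X$, let

$$K_S=\{x\in X^\perp:\ \beta(x)\le0,\ \ \alpha^C(x)\ge0\text{ for }\alpha\in S\}.$$

The sum $\sum_{Q\subset K_S}(-1)^{\dim Q}$ is the compactly supported Euler characteristic of this closed convex cone. It equals $(-1)^{\dim K_S}$ if $K_S$ is a subspace, and $0$ otherwise.

By Stiemke's lemma, $K_S$ is a subspace exactly when some strictly positive combination of $-\beta$ and the $\alpha^C$, $\alpha\in S$, vanishes on $X^\perp$. This says that $\beta\in X+\operatorname{pos}_C(S)$. In that case $K_S=(X+\operatorname{span}S)^\perp$.

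Multiply by $(1-t)^{|S|}t^{N-N_X-|S|}$ and sum over $S$. We have $Q\subset K_S$ exactly when $S$ avoids the $n_C(Q)$ coroots with $\alpha^C<0$ on $Q$. Therefore

$$\sum_{Y\supset X}u_YP_C(X,Y;\beta)=1+\sum_{Q\ne\{0\}}(-1)^{\dim Q}\,t^{n_C(Q)}.\tag{4}$$

*Step 3.* Call $\varphi$ *$X$-local* if $\varphi(C)$ depends only on the signs of $A\cap X$ on $C$. For such $\varphi$, Step 1 and (4) give

$$\varphi\equiv\sum_{Y\supset X}u_YP_\bullet(X,Y;\beta)\,\varphi\pmod{U_\beta}.$$

The term indexed by $Y$ is $Y$-local. Taking $X=0$ and $\varphi=1$ gives

$$1\equiv\sum_{X_0\ni\beta}u_{X_0}P_\bullet(0,X_0;\beta).$$

If $\beta\in X\ne V^*$, then $P_\bullet(X,X;\beta)=1$. Every $X$-local $\varphi$ then satisfies

$$\varphi\equiv\frac1{1-u_X}\sum_{Y\supsetneq X}u_YP_\bullet(X,Y;\beta)\,\varphi.$$

Apply this repeatedly until every chain reaches $V^*$. Since $u_{V^*}=1$, the result is (2). ∎

## 3. Proof of Theorem 4

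We use two classical facts. The first is Hurwitz's formula: with principal branches,

$$\sum_{n\ne0}(2\pi in)^{-s}e(n\theta)=\frac{\zeta(1-s,\theta)}{\Gamma(s)}\qquad(\operatorname{Re}s>1,\ 0<\theta\le1).\tag{5}$$

The second is the continuation of complex powers [At]. Let $\mathcal P$ be a compact polytope, let the $\ell_j$ be affine functions positive in its interior, and let $b_j\in\mathbb Z$. Then

$$h\mapsto\int_{\mathcal P}h\prod_j\ell_j^{\,s-b_j}$$

extends to a meromorphic family of distributions, $s\in\mathbb C$, with only real poles.

Put $s_\alpha=s-k_\alpha$. For a chamber $D$, let

$$f_D(x)=\prod_{\alpha\in A}\big(2\pi i\,\alpha^D(x)\big)^{-s_\alpha}.$$

Replacing $z>0$ by $-z$ multiplies $(2\pi iz)^{-s}$ by $e^{\pi is}$. So, with $t=e^{\pi is}$ from now on,

$$f_D(x)=\varepsilon_D(s)\,v_D(C)\,p(x)|\Delta(x)|^{-s}\qquad(x\in C),\tag{6}$$

where $\varepsilon_D(s)$ is entire, has no zeros, and does not depend on $C$.

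For $\theta\in\mathbb R^A$, put $L_D(\theta)=\sum_\alpha\theta_\alpha\alpha^D$. The coordinates $\theta'$ indexed by the nonsimple coroots parametrize each fibre of $L_D$. Give each fibre the measure $d\theta'$, a unit point mass if $N=r$. For large $\operatorname{Re}s$, define

$$T_D(\beta;s)=\int_{\theta\in(0,\infty)^A,\ L_D(\theta)=\beta}\ \prod_\alpha\frac{\theta_\alpha^{s_\alpha-1}}{\Gamma(s_\alpha)}\,d\theta'.$$

For large $\operatorname{Re}s$ this is continuous in $\beta$. It vanishes unless $\beta\in D^\vee$. For each fixed $\beta$ the domain is a bounded polytope, so $T_D(\beta;s)$ continues meromorphically in $s$. The same symbol denotes this continuation.

### Step 1: reflect each root factor

Let $Z_D(s)=\sum e(\gamma(x))f_D(x)$, summed over $x\in\mathbb Z^r$ with $\Delta(x)\ne0$. Let

$$\Pi=\{\theta\in(0,1]^A:L_D(\theta)\in\gamma+\mathbb Z^r\}.$$

This is a finite union of half-open polytopes, and it projects bijectively onto the cube $\theta'\in(0,1]^{N-r}$. For large $\operatorname{Re}s$,

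$$Z_D(s)=\int_\Pi\prod_\alpha\frac{\zeta(1-s_\alpha,\theta_\alpha)}{\Gamma(s_\alpha)}\,d\theta'.\tag{7}$$

Integrals of this kind appear in [KMT] and [Au1]. To prove (7), expand each factor by (5), with summation index $n_\alpha$. There is a unique $x\in\mathbb Z^r$ with $\alpha^D(x)=n_\alpha$ for all simple $\alpha$. On $\Pi$,

$$\sum_\alpha n_\alpha\theta_\alpha\equiv\gamma(x)+\sum_{\alpha\text{ nonsimple}}\big(n_\alpha-\alpha^D(x)\big)\theta_\alpha\pmod1.$$

Integration forces $n_\alpha=\alpha^D(x)$ for every $\alpha$, which gives (7).

Now write $\zeta(1-s_\alpha,\theta)=\theta^{s_\alpha-1}+\zeta(1-s_\alpha,\theta+1)$. The second term, divided by $\Gamma(s_\alpha)$, is entire in $s$ and smooth near $[0,1]$. Thus $Z_D$ continues meromorphically to $\mathbb C$.

For $\operatorname{Re}s<k$, the series

$$\zeta(1-s_\alpha,\theta+1)=\sum_{n\ge1}(\theta+n)^{s_\alpha-1}$$

converges absolutely in every $C^j$ norm near $[0,1]$. For nonreal $s$ we may therefore apply the continued distributions term by term, and the resulting series converges absolutely.

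Its terms are the continued integrals of $\prod_\alpha\theta_\alpha^{s_\alpha-1}/\Gamma(s_\alpha)$ over the pieces of $\Pi+n$, for $n\in\mathbb Z_{\ge0}^A$. These pieces partition $(0,\infty)^A\cap L_D^{-1}(\gamma+\mathbb Z^r)$, with finitely many in each fibre. Grouping by fibres gives

$$Z_D(s)=\sum_{\beta\in\gamma+\mathbb Z^r}T_D(\beta;s)\qquad(\operatorname{Re}s<k,\ s\notin\mathbb R).\tag{8}$$

Define a $\mathbb C(t)$-linear map $R_\beta$, from functions on chambers to meromorphic functions of $s$, by

$$R_\beta(v_D)=T_D(\beta;s)/\varepsilon_D(s).$$

It annihilates $U_\beta$. Expand the constant function $1$ in the basis $v_D$. By (6) and (8), $Z$ is meromorphic on $\mathbb C$, and

$$Z(s)=\sum_{\beta\in\gamma+\mathbb Z^r}R_\beta(1)\tag{9}$$

on a dense open subset of $\operatorname{Re}s<k$.

### Step 2: evaluate on one chamber

Let $\mathbf 1_C$ be the indicator of a chamber $C$. We claim that

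$$R_\beta(\mathbf 1_C)=\kappa(s)\,I_C(\beta;s)\qquad\text{for every }\beta\in C^\vee.\tag{10}$$

Use the Fourier transform $\hat f(\beta)=\int f(x)e(\beta(x))\,dx$. Let $\mathcal T_D(s)$ be the pushforward of $\bigotimes_\alpha(\theta_\alpha)_+^{s_\alpha-1}/\Gamma(s_\alpha)$ under $L_D$. Since $L_D$ is proper on the positive orthant, this is an entire family of tempered distributions. For large $\operatorname{Re}s$ it is the continuous function $T_D(\,\cdot\,;s)$.

For $y\in D$, the inverse Fourier transform of $e^{-\beta(y)}\mathcal T_D(s)$ is

$$\prod_\alpha\big(\alpha^D(y)+2\pi i\alpha^D(x)\big)^{-s_\alpha}.$$

Letting $y\to0$ shows that $\hat f_D=\mathcal T_D(s)$ for $\operatorname{Re}s<k$.

Write $\mathbf 1_C=\sum_Dm_D(t)v_D$. Let $g_s$ be the function equal to $p|\Delta|^{-s}$ on $C$ and to zero elsewhere. By (6),

$$\hat g_s=\sum_Dm_D(t)\,\mathcal T_D(s)/\varepsilon_D(s).\tag{11}$$

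Hence $g_s$ continues to a meromorphic family of tempered distributions supported in $\overline C$. Pairing it with $e^{-2\pi\beta(y)}$ continues $I_C(\,\cdot\,;s)$ to a meromorphic family of continuous functions on $C^\vee$.

For $\operatorname{Re}s<k$, the transform $\Lambda(z)=\int g_s(y)e^{-2\pi z(y)}dy$ is holomorphic on $\operatorname{Re}z\in C^\vee$. It is homogeneous of degree $Ns-r-\deg p$. Let $\beta,\beta_0\in C^\vee$ and $\delta>0$. The path $e^{-i\phi}(\beta+i\delta\beta_0)$, $0\le\phi\le\pi/2$, stays in this domain. Therefore

$$\Lambda(\delta\beta_0-i\beta)=\kappa(s)\,i^{\deg p}\,\Lambda(\beta+i\delta\beta_0).$$

Letting $\delta\to0$ gives $\hat g_s=\kappa(s)I_C(\,\cdot\,;s)$ as distributions on $C^\vee$.

Continue this identity to large $\operatorname{Re}s$. There, by (11), both sides are continuous functions, so they agree at every $\beta\in C^\vee$. Now fix $\beta$ and continue back in $s$. This proves (10), including for those $\beta$ that lie in proper flats.

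### Step 3: conclusion

By Lemmas 6 and 5 and by (10),

$$R_\beta(1)=R_\beta\big(c_\bullet(\beta;t)\big)=\kappa(s)\sum_{C:\ \beta\in C^\vee}c_C(\beta;t)\,I_C(\beta;s).$$

Substituting in (9) proves Theorem 4. ∎

## 4. Exact orders: proof of Theorem 3

Take $p=1$ and $\gamma=0$, and drop the subscript $C$ for the dominant chamber. All chambers contribute equally to (3), and $Z=|W|\xi$. So for $\operatorname{Re}s<0$,

$$\boxed{\ \xi(s)=e^{\pi i(r-Ns)/2}\int_{\mathbb R_{>0}^r}\Delta(y)^{-s}\sum_{\beta\in\mathbb N^r}c(\beta;e^{\pi is})\,e^{-2\pi\beta\cdot y}\,dy.\ }\tag{12}$$

In rank one, $c=1-t$, and (12) is Riemann's functional equation.

In rank two, suppose that $a$ positive coroots lie strictly on one side of $\beta$ and $b$ strictly on the other. Then (2) gives

$$c(\beta;t)=(1-t^a)(1-t^b)\cdot\begin{cases}1,&a+b=N,\\[2pt] \dfrac{1+t^N}{1+t^{N-1}},&a+b=N-1.\end{cases}\tag{13}$$

As a check, (12) and (13) give $\xi''(-2)=-96\,\zeta(3)\zeta(5)/(2\pi)^6$ for $A_2$. This agrees with Onodera's formula as quoted in [Au1].

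### Even integers

Let $m>0$ be even. As $s\to-m$, we have $1-e^{\pi is}\sim-\pi i(s+m)$. By (12) and Lemma 5,

$$(-1)^{Nm/2}\lim_{s\to-m}\frac{\xi(s)}{(s+m)^r}=\pi^r\int_{\mathbb R_{>0}^r}\Delta(y)^m\sum_{\beta\in\mathbb N^r}\hat c(\beta)\,e^{-2\pi\beta\cdot y}\,dy.$$

The right side is finite. Since $\hat c(\beta)\ge1$, it is at least

$$\pi^r\int_{\mathbb R_{>0}^r}\frac{\Delta(y)^m\,dy}{\prod_i(e^{2\pi y_i}-1)}>0 .$$

This proves Theorem 3(a), and it also determines the sign of the leading coefficient.

### Odd integers

For a bounded function $a:\mathbb N^r\to\mathbb R$ and $\operatorname{Re}\sigma>0$, put

$$J_\beta(\sigma)=\int_{\mathbb R_{>0}^r}\Delta(y)^\sigma e^{-\beta\cdot y}dy,\qquad M_a(\sigma)=\sum_{\beta\in\mathbb N^r} a(\beta)J_\beta(\sigma).$$

Take the Laurent expansions $c(\beta;t)=\sum_{j\ge j_0}a_j(\beta)(1+t)^j$. Only finitely many rational functions occur. So $j_0$ can be chosen independently of $\beta$, and each $a_j$ is real and bounded. Near an odd positive integer $\sigma=m$, formula (12) reads

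$$\xi(-\sigma)=\kappa(-\sigma)(2\pi)^{-N\sigma-r}\sum_{j\ge j_0}M_{a_j}(\sigma)\,(1+e^{-\pi i\sigma})^j.\tag{14}$$

Let $\nu$ be the least $j$ with $M_{a_j}\not\equiv0$. Then $\operatorname{ord}_{s=-m}\xi=\nu$ whenever $M_{a_\nu}(m)\ne0$.

**Lemma 7.** *If $M_a\not\equiv0$, then $M_a(\sigma)\ne0$ for all sufficiently large real $\sigma$.*

*Proof.* Consider the open simplex $\{y>0:\beta\cdot y=1\}$, with measure $dy/d(\beta\cdot y)$. Let $w_\beta(h)$ be the measure of the part where $\Delta>h$. By homogeneity,

$$M_a(\sigma)=\sigma\,\Gamma(N\sigma+r)\int_0^\infty h^{\sigma-1}w(h)\,dh,\qquad w=\sum_\beta a(\beta)w_\beta.$$

Absolute convergence at $\sigma=1$ shows that $w$ is integrable.

On the simplex, $\log\Delta$ has negative definite Hessian and tends to $-\infty$ at the boundary. So $\Delta$ has a single critical point, a nondegenerate maximum, of value $h_\beta$ say. The function $w_\beta$ is real analytic on $(0,h_\beta)$ and zero on $[h_\beta,\infty)$. By the analytic Morse lemma, just below $h_\beta$ it equals $(h_\beta-h)^{(r-1)/2}$ times an analytic function. For $r=1$ it is simply a step function.

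Since $y_i\le1/\beta_i\le1$ on the simplex, $h_\beta=O(1/\prod_i\beta_i)$. Hence $w$ has bounded support and is a locally finite sum on $(0,\infty)$. It is right-continuous, and just below any $h_*>0$ it is a convergent power series in $\sqrt{h_*-h}$.

Take $h_*=\sup\{h:w(h)\ne0\}$. Then $w$ is nonzero and of constant sign on some interval $(h_1,h_*)$ with $h_1>0$. Fix $h_2\in(h_1,h_*)$. For $\sigma\ge1$, the integral over $(h_1,h_*)$ has absolute value at least a positive constant times $h_2^\sigma$. The integral over $(0,h_1)$ is $O(h_1^\sigma)$. The first dominates for large $\sigma$. ∎

**Lemma 8.** *For irreducible $\Phi$, we have $\nu\le o_\Phi$.*

*Proof.* Let $\tau=(i_1,\dots,i_r)$ be an ordering of the Dynkin nodes. Let $B_l$ be the set of positive coroots whose support lies in $\{i_1,\dots,i_l\}$ and contains $i_l$. Put $d_l=|B_l|$ and $N_l=d_1+\dots+d_l$; these depend on $\tau$. Define

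$$\Theta(t)=\sum_\tau\prod_{l=1}^r\frac{1-t^{d_l}}{N_l}.$$

We first prove that

$$\lim_{\sigma\downarrow0}\sigma^rM_{a_j}(\sigma)=\text{the coefficient of }(1+t)^j\text{ in }\Theta(t).\tag{15}$$

*Separated $\beta$.* Fix a large constant $R$, and call $\beta$ *$\tau$-separated* if $\beta_{i_l}>R\beta_{i_{l+1}}$ for all $l<r$. There are only finitely many flats, so for large $R$ such a $\beta$ lies in no proper flat. We claim that $\beta\in\operatorname{pos}(S)$ exactly when $S$ meets every $B_l$.

If $S$ meets every $B_l$, choose one element from each. They form a triangular basis. Solving from $l=r$ downwards shows that $\beta$ has positive coordinates in this basis. It follows that $\beta\in\operatorname{pos}(S)$.

Conversely, let $\beta=\sum_{\alpha\in S}\theta_\alpha\alpha$ with $\theta_\alpha>0$. Then $\theta_\alpha\le\beta_{i_l}$ for $\alpha\in B_l$. If $S$ missed $B_l$, we would have $\beta_{i_l}=O(\beta_{i_{l+1}})$, or $\beta_{i_r}=0$ when $l=r$. Both are impossible for large $R$.

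Thus, by (2),

$$c(\beta;t)=\prod_l(1-t^{d_l})\qquad\text{for $\tau$-separated }\beta.\tag{16}$$

*The limit $\sigma\downarrow0$.* Substitute $y_i=z_i/\beta_i$ in $J_\beta$. Each $\alpha(y)\min_{i\in\operatorname{supp}\alpha}\beta_i$ lies between $\min z_i$ and a constant times $\max z_i$. So, uniformly in $\beta$,

$$J_\beta(\sigma)=(1+o(1))\,\frac{e^{-E(\sigma\log\beta)}}{\beta_1\cdots\beta_r},\qquad E(x)=\sum_{\alpha\in A}\ \min_{i\in\operatorname{supp}\alpha}x_i,$$

where $\log\beta$ is taken coordinatewise.

The measures $\sigma\sum_{n\ge1}n^{-1}\delta_{\sigma\log n}$ tend to Lebesgue measure on $[0,\infty)$, with uniformly bounded mass on unit intervals. Also $E(x)\ge\sum x_i$. Hence the finite measures $\sigma^r\sum_\beta J_\beta(\sigma)\delta_{\sigma\log\beta}$ converge weakly to $e^{-E(x)}dx$ on $[0,\infty)^r$.

If $\beta$ is not separated for any ordering, its point satisfies $|x_i-x_{i'}|\le\sigma\log R$ for some $i\ne i'$. So these $\beta$ have total mass tending to $0$. On the region $x_{i_1}>\dots>x_{i_r}>0$ we have $E=\sum_l d_lx_{i_l}$, and the limiting mass is $\prod_lN_l^{-1}$. Together with (16), this proves (15).

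*The order of $\Theta$.* By (15), $\nu\le\operatorname{ord}_{t=-1}\Theta$. Every summand of $\Theta$ is positive on $(-1,1)$, so their leading terms at $t=-1$ cannot cancel. The order of $\Theta$ is therefore the minimum, over $\tau$, of the number of even $d_l$. The following orderings have at most $o_\Phi$ even $d_l$.

- For $A_r$, begin with the nodes $1,3,5,\dots$. This gives $\lceil r/2\rceil$ values $d_l=1$.
- For $B_r$ and $C_r$, the standard chain gives $1,3,\dots,2r-1$.
- For $D_{2n}$, use $A_1\subset D_2\subset D_2+A_1\subset D_4\subset D_4+A_1\subset D_6\subset\cdots$, where $D_2=A_1+A_1$. Each increment is $1$, except that $D_{2i}+A_1\subset D_{2i+2}$ gives $8i+1$.
- For $D_{2n+1}$, add one node to $D_{2n}$. For $E_6$, add two nodes to $D_4$.
- For $E_7$ and $E_8$, continue with $D_6\subset E_7\subset E_8$. The increments are $33$ and $57$.
- For $F_4$, passing through $B_3$ gives $1,3,5,15$. For $G_2$ we get $1,5$. ∎

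By (14) and Lemmas 7 and 8, $\operatorname{ord}_{s=-m}\xi=\nu\le o_\Phi$ for all large odd $m$. Au's bound (1) gives equality.

If $r\le2$, every $c(\beta;t)$ is positive on $(-1,1)$, by (13) and the rank-one formula. The first $a_j$ that is not identically zero is then nonnegative. So this $j$ equals $\nu$, and $M_{a_\nu}(m)>0$ for every $m>0$. This completes the proof of Theorem 3. ∎

## 5. All compact Lie groups: proof of Theorem 1

### The connected, simply connected case

Weyl's character formula, with l'Hôpital's rule if $g$ is singular, gives $\chi_\lambda(g)=\psi(\lambda+\rho)$. Here $\psi$ is $W$-anti-invariant on $\mathbb Z^r$, and it is a finite sum of polynomials multiplied by characters $e(\gamma(x))$ with $\gamma$ real. Since $\psi/\Delta$ is $W$-invariant,

$$\zeta_G(s,g)=\frac{\Delta(\rho)^{s+1}}{|W|}\sum_{x\in\mathbb Z^r,\ \Delta(x)\ne0}\frac{\psi(x)}{\Delta(x)}\,|\Delta(x)|^{-s}.$$

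The sum is a finite linear combination of series from Theorem 4 with all $k_\alpha\ge-1$. So (3) applies for $\operatorname{Re}s<-1$. By Lemma 5, $\zeta_G(s,g)$ vanishes to order at least $r$ at every negative even integer.

### A regularity lemma

For disconnected groups we need the following standard consequence of Shintani's method [Sh]; compare [AO, §3].

**Lemma 9.** *Let $\ell_1,\dots,\ell_N$ be nonzero linear forms in $n_1,\dots,n_d$ with nonnegative coefficients, such that every variable occurs in some form. Let $a_i\in\mathbb Z_{\ge0}$ and $|z_i|=1$. Then*

$$\sum_{n\in\mathbb N^d}\prod_in_i^{a_i}z_i^{n_i}\prod_j\ell_j(n)^{-s}$$

*extends meromorphically to $\mathbb C$ and is holomorphic at $s=0,-1,-2,\dots$.*

*Proof.* Write $\sum_j\theta_j\ell_j(n)=\sum_iq_i(\theta)n_i$, and put $g_i(q)=\sum_{n\ge1}n^{a_i}z_i^ne^{-nq}$. The series equals

$$\Gamma(s)^{-N}\int_{\mathbb R_{>0}^N}\prod_j\theta_j^{s-1}\prod_ig_i(q_i(\theta))\,d\theta.$$

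Each $q^{a_i+1}g_i(q)$ is smooth on $[0,\infty)$ and decays exponentially with all its derivatives.

On the sector $\theta_1\ge\dots\ge\theta_N$, substitute $\theta_j=x_1\cdots x_j$, with $x_1>0$ and the other $x_j\in[0,1]$. Each $q_i$ becomes a monomial times a polynomial in $x_2,\dots,x_N$ that is positive on the closed cube. For at least one $i$ the monomial is $x_1$.

The integrand is therefore $\prod_jx_j^{(N-j+1)s-b_j}$, with $b_j\in\mathbb Z$, times a smooth function that decays rapidly in $x_1$ with all its derivatives. Integration by parts continues the integral, with poles of order at most $N$. The other sectors are treated in the same way. At non-positive integers, $\Gamma(s)^{-N}$ cancels these poles. ∎

### The general case

The automorphism group of the Lie algebra of $G$ is the semidirect product of the inner automorphisms and the diagram automorphisms. Let $F\subset G$ be the preimage of the group of diagram automorphisms. Then $G=G^0F$ and $F\cap G^0=Z(G^0)$, so $F$ is finite.

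Let $G_{\rm sc}$ be the universal cover of $G^0$. The map $\tilde G=G_{\rm sc}\rtimes F\to G$ is surjective, with finite kernel $K$. Averaging over $K$ removes exactly the irreducible representations that are nontrivial on $K$. Hence

$$\zeta_G(s,g)=\frac1{|K|}\sum_{\tilde g\mapsto g}\zeta_{\tilde G}(s,\tilde g).$$

It therefore suffices to treat $\tilde G$ and an element $xf$, with $x\in G_{\rm sc}$ and $f\in F$.

Let $F_\lambda$ be the stabilizer of a dominant weight $\lambda$. The representation $\pi_\lambda$ of $G_{\rm sc}$ extends to $G_{\rm sc}\rtimes F_\lambda$, with $F_\lambda$ fixing a highest weight vector. By Clifford theory, the irreducible representations of $\tilde G$ are induced from the $\pi_\lambda\otimes\eta$, where $\lambda$ is taken modulo $F$ and $\eta\in\operatorname{Irr}F_\lambda$. The induced character formula gives

$$\zeta_{\tilde G}(s,xf)=\sum_{H\le F,\ f\in H}b_H(s)\,Y_H(s),$$

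where

$$b_H(s)=[F:H]^{-s-1}\sum_{\eta\in\operatorname{Irr}H}\eta(f)\,\eta(1)^{-s-1},\qquad Y_H(s)=\sum_{\lambda:\ F_\lambda=H}\frac{\operatorname{tr}\pi_\lambda(xf)}{(\dim\pi_\lambda)^{s+1}}.$$

We show that each $Y_H$ is meromorphic on $\mathbb C$ and holomorphic at $-2$. By inclusion–exclusion over subgroups, it suffices to treat the sum over all $\lambda$ fixed by $H$.

These weights are $\lambda=\sum_O(n_O-1)\omega_O$ with $n_O\in\mathbb N$. Here $O$ runs over the $H$-orbits of Dynkin nodes, and $\omega_O$ is the sum of the fundamental weights in $O$. By Borel–Weil, $\pi_\lambda$ is the space of sections of $\bigotimes_O\mathcal L_O^{\,n_O-1}$ on the flag variety, and the higher cohomology vanishes. The line bundles $\mathcal L_O$ are $G_{\rm sc}\rtimes H$-equivariant.

The holomorphic Lefschetz theorem [AS] expresses $\operatorname{tr}\pi_\lambda(xf)$ as a sum over the fixed components of $xf$. Each term integrates the equivariant Chern character of the line bundle against a class independent of $\lambda$. So each term is a polynomial in the $n_O$ times $\prod_O z_O^{n_O}$, with $|z_O|=1$. Lemma 9, applied at $s+1=-1$, now proves the assertion about $Y_H$.

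By character orthogonality, $b_H(-2)$ equals $|F|$ if $f=1$ and $0$ otherwise, for every $H$. So $\zeta_{\tilde G}(-2,xf)=0$ when $f\ne1$. When $f=1$,

$$\zeta_{\tilde G}(-2,x)=|F|\sum_HY_H(-2)=|F|\,\zeta_{G_{\rm sc}}(-2,x)=0.$$

This proves Theorem 1. ∎

## 6. A counterexample: proof of Theorem 2

Products of alternating groups have been used to prescribe representation growth [KN], and to control the coefficients of probabilistic zeta functions [DL]. We use them to prescribe the representation zeta function exactly. This section is independent of the preceding ones.

Let $\zeta_n$ be the zeta function of $\operatorname{Alt}(n+1)$. We use two known facts.

- For $q\ge9$, every irreducible character of $\operatorname{Sym}(q)$ has degree at least $q(q-3)/2$, apart from the two linear characters and the two of degree $q-1$ [Ra].
- $\zeta_n(1)\to1$ as $n\to\infty$ [LS].

On restriction to the alternating group, an irreducible character stays irreducible or splits into two halves. So we can fix $n_0\ge2$ such that for all $n\ge n_0$,

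$$\zeta_n(s)=1+n^{-s}+\big(\text{terms }q^{-s}\text{ with }q\ge n^{3/2}\big),\qquad\zeta_n(1)\le\tfrac32.$$

As formal Dirichlet series, it follows that

$$\log\zeta_n(s)=n^{-s}+\sum_{q\ge n^{3/2}}e_{n,q}\,q^{-s},\qquad|e_{n,q}|\le q.\tag{17}$$

The bound holds because $\sum_q|e_{n,q}|/q\le\sum_{j\ge1}2^{-j}/j<1$.

Put

$$D(s)=\sum_{n\ge n_0}n^{10-s},\qquad\frac1{1-D(s)}=\sum_na_nn^{-s},\qquad-\log(1-D(s))=\sum_nl_nn^{-s}.$$

The $a_n$ are nonnegative integers, with $a_1=1$ and $a_n=0$ for $1<n<n_0$. For $n>1$ we have $a_n=\sum_{d\mid n,\,d\ge n_0}d^{10}a_{n/d}$. Since $\sum_{d\ge2}d^{-2}<1$, induction gives $a_n\le n^{12}$. Also $l_n\ge n^{10}$ for $n\ge n_0$.

For $n\ge n_0$, define integers $m_n$ recursively by

$$m_n=a_n-\Big(\text{the coefficient of }n^{-s}\text{ in }\prod_{n_0\le j<n}\zeta_j(s)^{m_j}\Big).$$

Then, as formal Dirichlet series,

$$\prod_{n\ge n_0}\zeta_n(s)^{m_n}=\frac1{1-D(s)}.\tag{18}$$

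We claim that $0<m_n\le n^{12}$. Assume this for all smaller indices. The subtracted coefficient is then nonnegative, so $m_n\le a_n\le n^{12}$. Taking logarithms in (18) and using (17),

$$m_n=l_n-\sum_{n_0\le j\le n^{2/3}}m_j\,e_{j,n}\ \ge\ n^{10}-n^{2/3}\cdot n^8\cdot n\ >\ 0.$$

This proves the claim.

Now let

$$G=\prod_{n\ge n_0}\operatorname{Alt}(n+1)^{m_n}.$$

This is an infinite profinite group. Each continuous irreducible representation of $G$ factors through a finite subproduct, so $\zeta_G$ is the series (18). It converges for $\operatorname{Re}s>13$, where it equals

$$\zeta_G(s)=\Big(1-\zeta(s-10)+\sum_{n<n_0}n^{10-s}\Big)^{-1}.$$

This expression is meromorphic on $\mathbb C$. Since $\zeta(-12)=0$,

$$\zeta_G(-2)=\Big(1+\sum_{n<n_0}n^{12}\Big)^{-1}\ne0 .$$

This proves Theorem 2. ∎
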